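\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,tikz-cd,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\on}{\operatorname}
\newcommand{\e}{\mathsf e}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\rep}{\on{rep}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Whit}{\mathrm{Whit}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Lax}{\on{Lax}}
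\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\coeff}{\on{coeff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sIC}{\mathrm{IC}^{\frac{\infty}{2}}_P}
\newcommand{\bj}{\mathbf j_!}
\newcommand{\fL}{\mathfrak L}
\newcommand{\chG}{\check G}
\newcommand{\chM}{\check M}
\newcommand{\chP}{\check P}
\newcommand{\chL}{\check L}
\newcommand{\chN}{\check N_P}
\newcommand{\oX}{\mathring X}
\newcommand{\tA}{\widetilde A}
\newcommand{\sK}{\mathsf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbb A}
\newcommand{\Kos}{\mathrm{Kos}}

\begin{document}

\title{Parabolic Jacquet functors with integral coefficients}
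\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\ae rgeman and Hayash identified the two parabolic Jacquet functors on spherical Whittaker D-modules over the Ran space with restriction to the dual Levi and with Lie algebra cohomology. We extend their theorem to integral and modular coefficients, for every reductive group over an algebraically closed field of any characteristic. Bad primes are allowed. Lie algebra cohomology must then be replaced by rational cohomology of the unipotent radical.

Both identifications are cases of one formula, which computes a Jacquet functor for every equivariant quasi-coherent complex on the parabolic basic affine space of the dual group. We also prove the integral geometric Casselman-Shalika equivalence over the Ran space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Framework}\label{s:framework}
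Let $k$ be an algebraically closed field, $X$ a smooth connected curve over $k$, and $G$ a connected reductive group over $k$ with a parabolic subgroup $P=MN_P$. We fix a coefficient ring $\e$ and a sheaf theory $\Shv$ from the following list:
\begin{itemize}
\item[(dR)] D-modules, where $\on{char}k=0$ and $\e=k$.
\item[(\'et)] Ind-constructible \'etale sheaves, where $\ell\neq\on{char}k$ is any prime and $\e$ is a finite extension of $\mathbb F_\ell$, a finite extension of $\mathbb Q_\ell$, or the ring of integers of the latter.
\item[(B)] Ind-constructible sheaves in the classical topology, where $k=\mathbb C$ and $\e$ is $\mathbb Z$ or a field.
\end{itemize}
The dual groups $\chG\supseteq\chP=\chM\chN$ are split group schemes over $\e$.

\subsubsection{}
Let $\Whit_{G,\Ran}$ be the Whittaker category of the Beilinson-Drinfeld Grassmannian $\Gr_{G,\Ran}$. If the sheaf theory has no exponential sheaf, we use its Kirillov model. Every sheaf $K$ on $\fL^+M\backslash\Gr_{G,\Ran}$ is the kernel of a functor
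\[
\Jac_K:\Whit_{G,\Ran}\to\Whit_{M,\Ran}.
\]
Two kernels arise from geometric Eisenstein series. One is the $!$-extension $\bj$ of the dualizing sheaf of the unit $\fL N_P$-orbit. The other is the semi-infinite IC-sheaf $\sIC$. They give the \emph{Jacquet functors} $\Jac_!$ and $\Jac_{!*}$.

The main theorem of F\ae rgeman and Hayash \cite[\S1.4]{FH} concerns the setting (dR), with $[G,G]$ simply connected. It says that the Casselman-Shalika equivalence turns $\Jac_!$ into Lie algebra cohomology $C^\bullet(\check{\mathfrak n}_P,-)$, and $\Jac_{!*}$ into restriction from $\chG$ to $\chM$. Our aim is to compute both functors in all of the above settings.

\subsection{Some context}

\subsubsection{}
The theorem of \cite{FH} generalizes work of Raskin \cite{Ra} on the Borel case, and it is used in the semi-infinite Satake theorem of Campbell-Raskin \cite{CR}. Its proof reduces to $P=B$ and then applies Raskin's vanishing theorem for the intersection cohomology of Zastava spaces. Dhillon-Lysenko \cite{DL} construct $\sIC$ over $\Ran$ for constructible sheaves as well. All these works have coefficients in a field of characteristic zero.

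\subsubsection{}
The results we know of for other coefficients concern a single point of $X$. Bezrukavnikov, Gaitsgory, Mirkovi\'c, Riche and Rider \cite{BGMRR} proved an integral Iwahori-Whittaker form of the Casselman-Shalika equivalence of \cite{FGV}. Motivic and Betti counterparts appear in \cite{CHS2,Sa,Ta}. Modular semi-infinite sheaves are studied by Achar-Dhillon-Riche \cite{ADR} and, for parabolics, by Riche-Situ \cite{RS}. To our knowledge, these papers do not compute the Jacquet functors or treat the equivalence over $\Ran$.

\subsection{Main results}
We write $\Rep(H)$ for the ind-completion of the bounded derived category of finitely generated $H$-modules, and $\RG(\chN,-)$ for the rational cohomology of the group scheme $\chN$.

\begin{thm}\label{t:main}
In every setting of \S\ref{s:framework}, the Hecke actions on the vacuum Whittaker sheaves give equivalences $\CS_G$ and $\CS_M$, and the following diagrams commute:
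\[
\begin{tikzcd}[column sep=huge]
\Whit_{G,\Ran}\ar[r,"\Jac_!"]\ar[d,"\CS_G"']&\Whit_{M,\Ran}\ar[d,"\CS_M"]\\
\Rep(\chG)_{\Ran}\ar[r,"{\RG(\chN,-)}"']&\Rep(\chM)_{\Ran},
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=large]
\Whit_{G,\Ran}\ar[r,"\Jac_{!*}"]\ar[d,"\CS_G"']&\Whit_{M,\Ran}\ar[d,"\CS_M"]\\
\Rep(\chG)_{\Ran}\ar[r,"\Res^{\chG}_{\chM}"']&\Rep(\chM)_{\Ran}.
\end{tikzcd}
\]
\end{thm}

Our normalizations are described in Remark \ref{r:norm}. Over a field of characteristic zero we have $\RG(\chN,-)=C^\bullet(\check{\mathfrak n}_P,-)$, so the setting (dR) recovers the theorem of \cite{FH}. In general the change of functor is forced.

\begin{cor}\label{c:sharp}
Let $\e$ be a field. Then $\Jac_!$ corresponds to $C^\bullet(\check{\mathfrak n}_P,-)$ if and only if $\on{char}\e=0$ or $P=G$.
\end{cor}

\subsubsection{}
We deduce Theorem \ref{t:main} from a statement about a larger family of kernels. Consider the $\chM\times\chG$-equivariant commutative algebras
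\begin{equation}\label{e:algebras}
A:=H^0(\chG/\chN,\cO)\longrightarrow\tA:=\RG(\chG/\chN,\cO)\longrightarrow\cO(\chG).
\end{equation}
We show that the delta sheaf $\delta$ of the unit section is a module over the Ran version $A_{\Ran}$ of $A$. Hence every $A_{\Ran}$-module $\cM$ in $\Rep(\chM\times\chG)_{\Ran}$ defines a kernel
\[
\sK(\cM):=\cM\otimes_{A_{\Ran}}\delta .
\]
Following \cite{FH}, we take $\sK(\cO(\chG)_{\Ran})$ as the definition of $\sIC$.

\begin{thm}\label{t:universal}
In every setting of \S\ref{s:framework}:
\begin{enumerate}
\item There is an isomorphism, natural in the $A_{\Ran}$-module $\cM$,
\[
\CS_M\circ\Jac_{\sK(\cM)}\circ\CS_G^{-1}\simeq\RG(\chG,\cM\otimes-).
\]
\item There is a canonical isomorphism $\sK(\tA_{\Ran})\simeq\bj$.
\end{enumerate}
\end{thm}

For example, take $\cM=A_{\Ran}$. Then the theorem describes $!$-restriction along $\Gr_M\to\Gr_G$. On a module with a good filtration, this restriction is the functor of \emph{underived} $\chN$-invariants.

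\subsection{How does the proof work?}

\subsubsection{}
The last example is the key case. An $\fL N^-$-orbit in $\Gr_G$ meets $\Gr_M$ in a single orbit of the corresponding group for $M$. So $!$-restriction takes costandard Whittaker sheaves to costandard Whittaker sheaves. This gives Theorem \ref{t:universal}(1) for free modules, and the general case follows by taking colimits. The point is to allow kernels such as $\delta$ that are not $\fL N_P$-equivariant. The argument needs neither Zastava spaces nor a reduction to the Borel case.

\subsubsection{}
Several ideas are borrowed. The Drinfeld-Pl\"ucker formalism and the method for proving $\fL N_P$-equivariance come from \cite{Ga1,Ga2}. For D-modules, Theorem \ref{t:universal}(2) and the idea of testing it on constant terms are due to \cite[\S4.5]{FH}. Our proof of it uses a Koszul complex as in \cite{AB} and a standard telescope, as in \cite{MNN}. The passage from a point to $\Ran$ in the Casselman-Shalika equivalence follows the strategy of \cite{Ra}. For spherical sheaves in characteristic zero, the link between restriction to $\Gr_M$ and $\chG/\chN$ is the subject of \cite{GR,Ma}.

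\subsection{Organization of the paper}
Section \ref{S:notation} fixes conventions and collects facts from representation theory. Section \ref{S:players} sets up the categories and states the known geometric results that we use. Section \ref{S:kernels} constructs $\sK$ and proves Theorem \ref{t:universal}(2). Section \ref{S:CS} proves the remaining statements when an exponential sheaf exists. Appendix \ref{S:Kir} removes that assumption.

\section{Notation}\label{S:notation}

\subsection{Categories and sheaves}
Categories are presentable, stable and $\e$-linear, apart from the small categories $\rep(H)$ below. We write $\RHom$ for mapping complexes and $\Hom$ for their $H^0$.

Sheaves on ind-schemes and quotient stacks are defined as limits under $!$-pullback. The words \emph{restriction} and \emph{fiber}, applied to sheaves, refer to $!$-pullback, and $\otimes$ is the $!$-tensor product. A sheaf is \emph{constructible} if, after forgetting equivariance, it is a bounded constructible (or holonomic) complex supported on a subscheme of finite type. We apply $f^*$ and $f_!$ only to colimits of such sheaves. Tate twists are trivialized.

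Outside the appendix, whenever Whittaker sheaves occur, we assume that we are in the setting (dR), or that $\on{char}k=p>0$ and $\e$ contains a primitive $p$-th root of unity. We then have an exponential sheaf $\exp$ on $\bA^1$, normalized to have fiber $\e$ at $0$.

\subsection{Lie theory notation}
Choose $T\subseteq B\subseteq P$ with $T\subseteq M$. Let $P^-$ be the opposite parabolic, $N^-$ the unipotent radical of the opposite Borel, and $N^-_M=N^-\cap M$. Let $\Lambda\supseteq\Lambda^+$ be the coweights and the dominant coweights, with the usual order. Let $2\rho_G$ and $2\rho_M$ be the sums of the positive roots, and $\rho^\vee$ half the sum of the positive coroots of $G$.

The \emph{degree} of $\mu\in\Lambda$ is
\[
d(\mu)=\langle2\rho_G-2\rho_M,\mu\rangle .
\]
It vanishes on the coroots of $M$ and is positive on those of $N_P$. So it gives a grading $U=\bigoplus_nU_n$ on every $\chM$-module, and a locally constant function on $\Gr_M$. For a finite set $J$, we use the same notation for the pair $G^J\supseteq P^J$.

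\subsection{Representations}

\subsubsection{}
Let $H$ be a product of copies of $\chG$, $\chP$ and $\chM$. Let $\rep(H)$ be the exact category of $H$-modules that are free of finite rank over $\e$, and put $\Rep(H)=\on{Ind}D^b(\rep(H))$. This is a rigid symmetric monoidal category. Its t-structure is compatible with filtered colimits, and its bounded below part is the bounded below derived category of all $H$-modules.

For a homomorphism $f:H\to H'$, the restriction functor $f^*$ has a continuous right adjoint $f_*$ satisfying the projection formula. On bounded below objects, $f_*$ is derived induction if $f$ is an embedding, and is $\RG(\ker f,-)$ if $f$ is a quotient map.

\subsubsection{}
Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl modules of $\chG$, and $\nabla_M(\lambda)$ the dual Weyl modules of $\chM$. We use the following standard facts; see \cite[II.2, II.4, II.5.21, II.A, II.B]{Ja} and \cite{Do}.
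\begin{itemize}
\item[(R1)] The $\nabla(\lambda)$ generate $\Rep(\chG)$, and their duals are the Weyl modules. The complex $\RHom(\Delta(\lambda),\nabla(\mu))$ is $\e$ if $\lambda=\mu$ and is zero otherwise. The module $\Delta(\lambda)$ is generated by its highest weight space.
\item[(R2)] Grade $\cO(\chG)$ using right translations, and let $\cO(\chG)_{\le n}$ be its largest $\chG\times\chG$-submodule in degrees $\le n$. Under left translations, $\cO(\chG)_{\le n}$ is a filtered union of modules having finite filtrations by dual Weyl modules.
\item[(R3)] We have $\nabla(\lambda)^{\chN}=\nabla(\lambda)_{d(\lambda)}\simeq\nabla_M(\lambda)$.
\end{itemize}
By (R1) and the K\"unneth formula, $\Rep(H\times H')=\Rep(H)\otimes\Rep(H')$ for reductive $H$ and $H'$.

\subsubsection{}
Put $\chL=\chM\times\chG$. Let $\iota:\chP\to\chL$ be the natural embedding and $\iota_M:\chM\to\chL$ its restriction. The map $(m,g)\mapsto gm^{-1}$ identifies $\chL/\chM$ with $\chG$ and $\chL/\chP$ with $\chG/\chN$. In the notation of \eqref{e:algebras},
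\[
\tA=\iota_*\e,\qquad A=H^0(\tA),\qquad\cO(\chG)=\iota_{M,*}\e .
\]
We write $A^J$ and $\tA^J$ for the same algebras formed for $\chG^J\supseteq\chP^J$.

\begin{lem}\label{l:A}
\begin{enumerate}
\item The algebra $A$ is spanned by the functions $g\mapsto\langle\xi,gv\rangle$, where $n\in\mathbb Z$, the module $V\in\rep(\chG)$ lies in degrees $\le n$, $v\in V_n$ and $\xi\in V^*$.
\item Evaluation at $1\in\chG/\chN$ identifies $\RG(\chG,A\otimes\nabla(\lambda))$ with $\nabla_M(\lambda)\subseteq\nabla(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a $\chG$-module lying in degrees $\le n$, the vectors of degree $n$ are $\chN$-invariant. Conversely, an $\chN$-invariant vector of degree $n$ generates a submodule in degrees $\le n$, because the big cell $\chN^-\chP$ is dense. Thus $A=\bigoplus_n(\cO(\chG)_{\le n})_n$.

For (1), take $V$ to be a finitely generated submodule of $\cO(\chG)_{\le n}$ for right translations, and $\xi$ to be evaluation at $1$. For (2), note that $A$ is a sum of direct summands of the modules in (R2). So the higher cohomology vanishes by (R1). The $H^0$ is the module of $\chG$-equivariant maps $\chG/\chN\to\nabla(\lambda)$, and (R3) applies.
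\end{proof}

\section{The main players}\label{S:players}

\subsection{Representations over the Ran space}

\subsubsection{}\label{s:strata}
A category over $\Ran$ is a system of $\Shv(X^I)$-module categories, for non-empty finite sets $I$, compatible with restriction to diagonals. The same convention applies to objects, functors and isomorphisms. Our constructions are natural in $I$, so we usually fix $I$.

Let $\Pi_I$ be the poset of quotients $J$ of $I$, with an arrow $J\to J'$ when $J'$ is a quotient of $J$. The loci $\oX^J\subseteq X^J$ of distinct points stratify $X^I$. The restriction of a $\Shv(X^I)$-module $\cD$ to a locally closed subset $Z$ is $\cD\otimes_{\Shv(X^I)}\Shv(Z)$.

Every object of $\cD$ is a finite extension of the $*$-extensions of its restrictions to the strata, since this holds for $\omega_{X^I}$. In particular, we may test on strata whether a map is an isomorphism, and whether an object lies in a given full submodule category.

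\subsubsection{}
For a diagram of categories $J\mapsto\cC(J)$ on $\Pi_I$, let $\Lax(\cC)$ be the category of all sections of the associated cocartesian fibration. An object is a family $c_J\in\cC(J)$ with coherent maps $c_J|_{J'}\to c_{J'}$. Colimits and tensor products are computed termwise.

This category is a module over $\cP_I=\on{Fun}(\Pi_I,\e\text{-mod})$. The latter is the category of presheaves on the poset of diagonals of $X^I$, and its tensor product is induced by intersection of diagonals. Sending a diagonal to the pushforward of its dualizing sheaf therefore defines a symmetric monoidal functor $\cP_I\to\Shv(X^I)$. We set
\[
\Rep(H)_{X^I}:=\Lax\big(J\mapsto\Rep(H^J)\big)\otimes_{\cP_I}\Shv(X^I).
\]
The families $A^J$, $\tA^J$ and $\cO(\chG^J)$ give commutative algebras $A_{X^I}\to\tA_{X^I}\to\cO(\chG)_{X^I}$ in $\Rep(\chL)_{X^I}$.

\begin{rem}
Passing to right adjoints and using the end formula for sections \cite{GHN}, one gets $\Lax(\cC)=\on{colim}_{I\to J\to J'}\cC(J)\otimes\cP_{J'}$. Hence $\Rep(H)_{X^I}=\on{colim}\Rep(H^J)\otimes\Shv(X^{J'})$. This is the definition by twisted arrows used in \cite{Ga2} and \cite[\S3.2]{FH}.
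\end{rem}

\subsubsection{}\label{s:adjoints}
The restriction of $\Rep(H)_{X^I}$ to $X^J$ is $\Rep(H)_{X^J}$, and its restriction to $\oX^J$ is $\Rep(H^J)\otimes\Shv(\oX^J)$. Indeed, the two functors out of $\cP_I$ factor through $\cP_J$ and through evaluation at $J$, respectively. Base change along these cuts out the families supported on $\Pi_J$ and on $\{J\}$.

For $f:H\to H'$, the right adjoint of $f^*$ on families is computed termwise \cite[\S7.3.2]{Lu}. So it is continuous and satisfies the projection formula. By base change we obtain a $\Shv(X^I)$-linear adjunction $(f^*,f_*)$ over $X^I$ with the same properties. On $\oX^J$ it is the adjunction for $H^J\to H'^J$. This defines $\RG(\chN,-)$ and $\RG(\chG,-)$ over $\Ran$.

\begin{lem}\label{l:glue}
Let $\cD$ be a $\Shv(X^I)$-module and $\cD(J)$ its restriction to $X^J$. There is a canonical $\cP_I$-linear functor $\Lax(\cD(-))\to\cD$, compatible with monoidal and module structures. It sends $(D|_{X^J})_J$ to $D$, and it sends any family $(D_J)$ to an object that agrees with $D_J$ over $\oX^J$.
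\end{lem}

\begin{proof}
Each functor $\cD\to\cD(J)$ has a fully faithful left adjoint, and hence a fully faithful right adjoint. So the restriction functor
\[
\cP_I\otimes\cD=\on{Fun}(\Pi_I,\cD)\to\Lax(\cD(-))
\]
has a fully faithful right adjoint, computed termwise. It is therefore the quotient by its kernel, which is an ideal or a submodule when such structures are present. The action functor $\cP_I\otimes\cD\to\cD$ sends a diagram $(D_J)$ to an object that agrees with $D_J$ over $\oX^J$. Thus it kills the kernel and descends to the quotient.
\end{proof}

\subsection{Geometric Satake and constant terms}

\subsubsection{}
Let $\fL^+G\subseteq\fL G$ be the arc and loop groups over $X^I$, and $\Gr_{G,I}=\fL G/\fL^+G$. As usual, $G$ and its subgroups are implicitly twisted by the $T_{\mathrm{ad}}$-torsor $\rho^\vee(\Omega^1_X)^{-1}$. The sum of the residues of the simple root coordinates is then a character $\chi:\fL N^-\to\bA^1$. Put
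\[
\Sph_{G,I}=\Shv(\fL^+G\backslash\Gr_{G,I}),\qquad\cK_I=\Shv(\fL^+M\backslash\Gr_{G,I}).
\]
Convolution makes $\cK_I$ a $(\Sph_{M,I},\Sph_{G,I})$-bimodule. The $\fL N_P$-equivariant objects form a full sub-bimodule $\SI_I$. Let $\delta\in\cK_I$ be the pushforward of $\omega$ along the unit section. Let $\bj\in\SI_I$ be the $!$-extension of $\omega$ from $\Gr_{N_P,I}$.

We have the closed embedding $i:\Gr_M\to\Gr_G$ and the maps
\[
\Gr_G\xleftarrow{\ p\ }\Gr_P\xrightarrow{\ q\ }\Gr_M,\qquad
\Gr_G\xleftarrow{\ p^-}\Gr_{P^-}\xrightarrow{\ q^-}\Gr_M .
\]
Define $\CT=q^-_*p^{-,!}:\cK_I\to\Sph_{M,I}$. By base change, it is linear for the left action of $\Sph_{M,I}$ and is transitive in the Levi subgroup. Applying it to the counit $i_*i^!\to\id$ gives a map $i^!\to\CT$.

\subsubsection{}
Over $\oX^J$, let $S^{-,\mu}$ be the $\fL N^-$-orbit of the section $t^\mu$, for $\mu\in\Lambda^J$. We use geometric Satake in the following standard form. See \cite{MV}, \cite[\S5.3]{BD}, \cite{BR} and \cite{CHS1}, and see \cite{Br,DG,Ri} for hyperbolic localization.
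\begin{itemize}
\item[(S1)] There are monoidal functors $\Sat_G:\Rep(\chG^I)\to\Sph_{G,I}$, compatible with restriction to diagonals, insertion of extra points, factorization and extension of scalars. On $\rep(\chG^I)$ they are bijective on $\Hom$, with constructible values in perverse degree $-|I|$. The fiber of $\Sat_G(V)$ at a point of $\oX^J$ is the perverse sheaf attached to $V|_{\chG^J}$. At a point, $\Delta(\lambda)$ and $\nabla(\lambda)$ go to ${}^pH^0$ of the $!$- and $*$-extensions of the constant perverse sheaf on the orbit $\Gr_G^\lambda$.

\item[(S2)] On constructible objects, $\CT\simeq q_!p^*$. Put $\Sat'_M(U)=\bigoplus_n\Sat_M(U_n)[-n]$. There are isomorphisms $\CT\circ\Sat_G\simeq\Sat'_M\circ\Res^{\chG}_{\chM}$, compatible with the operations listed in (S1).\footnote{The factorization isomorphisms, and the monoidal structure on the shift, follow the usual sign rule for the parity $\langle2\rho_G,\mu\rangle$ of weights. Maps of representations preserve parity, and the algebras \eqref{e:algebras} are even. So no signs appear below.} For $M=T$, this identifies the cohomology of $\Sat_G(V)|_{S^{-,\mu}}$ at a point with $V(\mu)[-\langle2\rho_G,\mu\rangle]$, where $V(\mu)$ is the weight space.

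\item[(S3)] The components of $\Gr_P$ stratify $\Gr_G$, and so do those of $\Gr_{P^-}$. Thus each point of $\Gr_G$ has a $P$-degree and a $P^-$-degree. The first is at least the second, with equality only on $\Gr_M$. For $\lambda$ dominant, the points of $\overline{\Gr}{}_G^\lambda$ have $P$-degree at most $d(\lambda)$, and $\overline{\Gr}{}_G^\lambda\cap S^{-,\lambda}=\{t^\lambda\}$.
\end{itemize}

Representations of $\chG$ will act through $\Sat_G$, and those of $\chM$ through the shifted functor $\Sat'_M$. Thus $\Rep(\chL^J)$ acts on $\cK_J$ by $(U\boxtimes V)\star K=U\star K\star V$. By Lemma \ref{l:glue}, we obtain monoidal functors $\Rep(\chG)_{X^I}\to\Sph_{G,I}$ and $\Rep(\chM)_{X^I}\to\Sph_{M,I}$, and a compatible action of $\Rep(\chL)_{X^I}$ on $\cK_I$.

\subsection{Whittaker categories and Jacquet functors}

\subsubsection{}
Let $\Whit_{G,I}\subseteq\Shv(\Gr_{G,I})$ be the full subcategory of $(\fL N^-,\chi^!\exp)$-equivariant sheaves. Define $\Whit_{M,I}$ using the restriction of $\chi$ to $\fL N_M^-$. Consider
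\[
\pi:\Gr_{M,I}\times_{X^I}\Gr_{G,I}\to\fL^+M\backslash\Gr_{G,I},\qquad(m,g)\mapsto m^{-1}g .
\]
For $K\in\cK_I$, put
\[
\Jac_K(W)=K\star W:=\on{pr}_{1,*}(\pi^!K\otimes\on{pr}_2^!W).
\]
Since $\pi$ is $\fL M$-invariant, this functor takes $\Whit_{G,I}$ to $\Whit_{M,I}$. We have $\Jac_\delta=i^!$. The case $M=G$ gives a left action of $\Sph_{G,I}$ on $\Shv(\Gr_{G,I})$ that preserves $\Whit_{G,I}$. By base change,
\begin{equation}\label{e:assoc}
(S\star K\star S')\star W\simeq S\star\big(K\star(S'\star W)\big),\qquad S\in\Sph_{M,I},\ S'\in\Sph_{G,I}.
\end{equation}

\subsubsection{}\label{s:W}
The \emph{vacuum} $\psi_G$ is the $*$-extension of $\chi^!\exp$ from $\Gr_{N^-,I}$. For $\mu\in\Lambda^J$, let $\coeff_\mu(W)\in\Shv(\oX^J)$ be the restriction of $W$ to the section $t^{-\mu}$. We need three elementary properties.
\begin{itemize}
\item[(W1)] The Whittaker category of $S^{-,-\mu}$ is zero unless $\mu$ is dominant. In that case $\coeff_\mu$ identifies it with $\Shv(\oX^J)$. Likewise, the Whittaker category of $\Gr_{N^-,I}$ is identified with $\Shv(X^I)$, and $\psi_G$ corresponds to $\omega$.
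\item[(W2)] We have $\delta\star\psi_G\simeq\psi_M$, and $\coeff_\mu(\delta\star W)=\coeff_\mu(W)$.
\item[(W3)] Choose local equations $t$ for the points, and define $\chi_\mu:S^{-,\mu}\to\bA^1$ by $\chi_\mu(t^\mu n)=\chi(n)$. Locally on $\oX^J$, the sheaf $\coeff_\mu(K\star\psi_G)$ is the $*$-pushforward of $K|_{S^{-,\mu}}\otimes\chi_\mu^!\exp$.
\end{itemize}
Indeed, the stabilizer of $t^{-\mu}$ is pro-unipotent, and $\chi$ vanishes on it exactly when $\mu$ is dominant. This gives (W1). The other two properties follow by base change, using $\Gr_{N^-}\cap\Gr_M=\Gr_{N_M^-}$.

A subscheme of finite type meets finitely many orbits. Hence the functors $\coeff_\mu$, for all $J$ and all dominant $\mu$, are jointly conservative.

\begin{rem}\label{r:norm}
We will define $\CS_G$ and $\CS_M$ as the inverses of $V\mapsto V\star\psi_G$ and $U\mapsto U\star\psi_M$. Thus $\CS_M$ includes the shift in $\Sat'_M$, which is the shift of \cite[\S4.3]{FH}, and $\nabla(\lambda)$ corresponds to the orbit of $t^{-\lambda}$. Using right convolution instead would compose both equivalences with Chevalley involutions, and so replace $\chN$ by its opposite.
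\end{rem}

\section{Semi-infinite kernels}\label{S:kernels}

\subsection{An integral Drinfeld-Pl\"ucker structure}
In characteristic zero, $A$ is a direct sum of simple modules, and its action on $\delta$ can be defined one summand at a time. Over $\e$ we instead locate $A$ inside the endomorphism algebra of $\delta$.

\subsubsection{}
We work over $X^J$. By (S2) and the left linearity of $\CT$, we have
\[
\CT(R\star\delta)\simeq\Sat'_M(R|_{\chM^J}),\qquad R\in\Rep(\chL^J).
\]
For $R,R'\in\rep(\chL^J)$, the functor $\CT$ therefore induces a map
\[
c:\Hom(R\star\delta,R'\star\delta)\to\Hom_{\chM^J}(R,R').
\]
It is compatible with composition and with restriction to diagonals. On maps induced by $\chL^J$-homomorphisms it is the forgetful map. Base change alone does not show that $\CT$ commutes with right convolution, so the next lemma uses fusion.

\begin{lem}\label{l:mult}
For $f:R\star\delta\to R'\star\delta$ and $R''\in\rep(\chL^J)$, we have $c(R''\star f)=\id_{R''}\otimes c(f)$.
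\end{lem}

\begin{proof}
Insert a second set of points, using the closed embedding $X^J\times\Gr_{G,J}\to\Gr_{G,J\sqcup J}$. This turns $f$ into a map $\tilde f:(\e\boxtimes R)\star\delta\to(\e\boxtimes R')\star\delta$ over $X^{J\sqcup J}$. Put $F=(R''\boxtimes\e)\star\tilde f$.

By (S1), the map $c(F)$ can be read off from the fiber of $\CT(F)$ at any one point. At a point with distinct coordinates, $F$ is the external product of $\id_{R''\star\delta}$ and $f$. Hence $c(F)=\id_{R''}\boxtimes c(f)$. The restriction of $F$ to the diagonal $X^J$ is $R''\star f$, and the lemma follows.
\end{proof}

\begin{lem}\label{l:faithful}
For $R\in\rep(\chL^J)$, the complex $\RHom(R\star\delta,\delta)$ lies in cohomological degrees $\ge0$, and $c$ is injective on its $H^0$.
\end{lem}

\begin{proof}
\step1 Let $Z(R)$ be the homotopy fiber of
\[
\RHom(R\star\delta,\delta)\to\RHom(\CT(R\star\delta),\CT(\delta)).
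\]
The target lies in cohomological degrees $\ge0$. So the lemma says that $H^r(Z(R))=0$ for $r\le0$.

These modules are finitely generated, since equivariant Ext groups of constructible sheaves are. If $\varpi\in\e$ is a prime element, then $H^r(Z(R))/\varpi$ embeds into the corresponding group for the coefficients $\e/\varpi$. We may therefore assume that $\e$ is a field. As $Z$ is exact, we may also assume that $R$ is simple. Then $R=U\boxtimes V^*$, with $U=U_n$ for some $n$.

By duality and adjunction,
\[
\RHom(R\star\delta,\delta)=\RHom(U\star\delta,\delta\star V)=\RHom(\Sat'_M(U),i^!\Sat_G(V)).
\]
The first identification is compatible with $c$, by Lemma \ref{l:mult}. Let $\cQ$ be the homotopy fiber of $i^!\Sat_G(V)\to\CT(\Sat_G(V))$ on the degree $n$ part of $\Gr_{M,J}$. It suffices to show that $\RHom(\Sat'_M(U),\cQ)$ lies in cohomological degrees $\ge1$.

\step2 The sheaf $\Sat'_M(U)$ lies in perverse degree $n-|J|$. So we need $\cQ$ to lie in perverse degrees $\ge n+1-|J|$. This holds if its fibers at closed points of $X^J$ lie in perverse degrees $\ge n+1$: after Verdier duality, this is the obvious bound on dimensions of supports. Replacing $G$ by a power, we may work at one point of $X$.

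Now $\cQ$ is $\fL^+M$-equivariant, and the orbit of an $M$-dominant $\mu$ has dimension $\langle2\rho_M,\mu\rangle$. So we must show, for each such $\mu$ of degree $n$, that the fiber of $\cQ$ at $t^\mu$ lies in cohomological degrees $>r$, where
\[
r=n+\langle2\rho_M,\mu\rangle=\langle2\rho_G,\mu\rangle .
\]

\step3 The fiber of $\CT(\Sat_G(V))$ at $t^\mu$ lies in cohomological degrees $\ge r$, by (S2). The fiber of $\Sat_G(V)$ lies in cohomological degrees $\ge\dim(\fL^+G\cdot t^\mu)$. This dimension equals $r$ if $\mu$ is dominant, and exceeds $r$ otherwise. It remains to show, for dominant $\mu$, that the map between the two fibers is injective on $H^r$.

The source of this map is $\Hom_{\chG}(\Delta(\mu),V)$, by (S1). Compose it with the further map to
\[
H^r(S^{-,\mu},\Sat_G(V)|_{S^{-,\mu}})=V(\mu)
\]
given by the transitivity of $\CT$. The composite is induced by $\{t^\mu\}\subseteq S^{-,\mu}$ and is natural in $V$. So it is evaluation on a vector of $\Delta(\mu)$ of weight $\mu$. For $V=\Delta(\mu)$ it is an isomorphism by (S3), so this vector is non-zero. It generates $\Delta(\mu)$, which proves injectivity.
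\end{proof}

\begin{lem}\label{l:kappa}
Let $V\in\rep(\chG^J)$ lie in degrees $\le n$. There is a map $\kappa_V:V_n\star\delta\to\delta\star V$ such that $c(\kappa_V)$ is the inclusion $V_n\to V$.
\end{lem}

\begin{proof}
Consider a point of the support of $\Sat_G(V)$ of $P^-$-degree $n$. By (S3), its $P$-degree is both $\le n$ and $\ge n$, so it lies in $\Gr_M$. Hence $i^!\Sat_G(V)\to\CT(\Sat_G(V))$ is an isomorphism on the degree $n$ part of $\Gr_{M,J}$. The target there is $\Sat'_M(V_n)$. Let $\kappa_V$ be adjoint to the inverse of this isomorphism.
\end{proof}

\begin{prop}\label{p:DrPl}
There is a unique $A^J$-module structure on $\delta\in\cK_J$ such that $c$ takes the action map to evaluation at $1$. These structures make $\delta$ a module over $A_{\Ran}$.
\end{prop}

\begin{proof}
Let $\cE_J\in\Rep(\chL^J)$ be the inner endomorphism algebra of $\delta$, so that $\RHom(R,\cE_J)=\RHom(R\star\delta,\delta)$. An action of an algebra on $\delta$ is the same as an algebra map to $\cE_J$ \cite[\S4.7.1]{Lu}. By Lemma \ref{l:faithful}, the object $\cE_J$ is coconnective. For an algebra in the heart, the space of actions is thus the discrete set of homomorphisms to $H^0(\cE_J)$.

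We have $\Hom_{\chM^J}(R,\e)=\Hom_{\chL^J}(R,\cO(\chG^J))$. So $c$ defines a map
\[
H^0(\cE_J)\to\cO(\chG^J).
\]
It is an algebra map by Lemma \ref{l:mult}, and it is injective by Lemma \ref{l:faithful}. By Lemmas \ref{l:kappa} and \ref{l:mult}, its image contains the matrix coefficients coming from $V_n\boxtimes V^*$ whenever $V$ lies in degrees $\le n$. By Lemma \ref{l:A}(1), the image therefore contains $A^J$. This proves the first assertion.

Let $J\to J'$ be a surjection. The algebra $A^J|_{\chL^{J'}}$ acts on $\delta\in\cK_{J'}$ in two ways: by restriction from $X^J$, and through its map to $A^{J'}$. Both action maps go to evaluation at $1$ under $c$, so the two actions agree. All the spaces of actions are discrete, so no higher coherence is needed. Hence the family $(\delta)_J$ is a module over the family $(A^J)_J$, and Lemma \ref{l:glue} concludes the proof.
\end{proof}

\subsection{The kernel attached to a module}

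\subsubsection{}
We now have a continuous $\Rep(\chL)_{X^I}$-linear functor
\[
\sK:A_{X^I}\text{-mod}(\Rep(\chL)_{X^I})\to\cK_I,\qquad\cM\mapsto\cM\otimes_{A_{X^I}}\delta ,
\]
and we set $\sIC=\sK(\cO(\chG)_{X^I})$. In the setting (dR), the maps $\kappa_{\nabla(\lambda)}$ are those of \cite[Appendix B]{FH}. So this is the sheaf defined there.

\subsubsection{}
Over $\oX^J$, the functor $\sK$ is the $\Shv(\oX^J)$-linear extension of $-\otimes_{A^J}\delta$. Let $\phi:R\otimes A^J\to R'\otimes A^J$ be a map of $A^J$-modules, with $R,R'\in\rep(\chL^J)$. Then $\sK(\phi)$ is the composite $R\star\delta\to R'\star A^J\star\delta\to R'\star\delta$. By Lemma \ref{l:mult},
\begin{equation}\label{e:fiber}
c(\sK(\phi))=\phi(1):R\to R',
\end{equation}
where $\phi(1)$ is the value of $\phi$ at the point $1$.

\subsection{The standard kernel}
The following proposition is Theorem \ref{t:universal}(2).

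\begin{prop}\label{p:j}
There is a canonical isomorphism $\sK(\tA_{X^I})\simeq\bj$.
\end{prop}

\begin{proof}
\step1 Let $\cN\subseteq\cK_I$ be the stable subcategory generated under colimits by the constructible objects killed by $\CT$. We claim that $\RHom(K,\cF)=0$ for $K\in\cN$ and $\cF\in\SI_I$.

We may assume that $K$ is constructible, with $q_!p^*K=0$ by (S2). Then $K$ is a finite extension of summands of $p_!p^*K$. The group $\fL N_P$ acts transitively on the fibers of $q$, with pro-unipotent stabilizers. So $p^!\cF=q^!\cF'$ for some $\cF'$, and
\[
\RHom(p_!p^*K,\cF)=\RHom(q_!p^*K,\cF')=0 .
\]
This proves the claim.

Similarly, restriction to the unit section identifies $\fL N_P$-equivariant sheaves on $\Gr_{N_P,I}$ with sheaves on that section. So $\bj$ corepresents the functor $\RHom(\delta,-)$ on $\SI_I$. By the Yoneda lemma, it is now enough to prove:
\begin{itemize}
\item[(a)] the cone of $\delta\to\sK(\tA_{X^I})$ lies in $\cN$;
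\item[(b)] the object $\sK(\tA_{X^I})$ lies in $\SI_I$.
\end{itemize}
The $*$-extension from a stratum is continuous, commutes with $\CT$, and preserves constructibility and equivariance. So we may prove (a) and (b) over $\oX^J$. We drop $J$ from the notation for groups and algebras.

\step2 We write $\tA$ as a colimit of finite complexes of free $A$-modules. Let $\lambda$ be the sum of the coroots of $N_P$. It is orthogonal to the roots of $M$ and positive on the roots of $N_P$. In particular, it defines a character $\e^\lambda$ of $\chM$. Put
\[
E=\e^{-\lambda}\boxtimes\Delta(\lambda)\in\rep(\chL).
\]
The highest weight vector of $E$ is $\chP$-invariant. Its orbit map is an invariant element $\sigma\in A\otimes E$ that vanishes nowhere on $\chG/\chN$.

The induced map $\chG/\chN\to\chG/\chP\to\mathbb P(E)$ is affine. Indeed, the first arrow is an $\chM$-torsor, and the second is finite because the line bundle defining it is ample. So the non-vanishing locus of a coordinate $\sigma_a$ of $\sigma$ is affine, with ring of functions $A[\sigma_a^{-1}]$. Thus $\chG/\chN$ is the open subscheme $\{\sigma\ne0\}$ of $\on{Spec}A$.

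Consider the complexes with differential $\sigma\wedge-$,
\[
\Kos=[A\to A\otimes E\to A\otimes\textstyle\bigwedge^2E\to\cdots],\qquad
C=[A\otimes E\to A\otimes\textstyle\bigwedge^2E\to\cdots],
\]
both starting in cohomological degree $0$. They fit into a triangle $\Kos\to A\xrightarrow{u}C$. With tensor products over $A$, set
\[
C_\infty=\on{colim}\big(A\xrightarrow{u}C\xrightarrow{\id\otimes u}C^{\otimes2}\to\cdots\big).
\]
We claim that both arrows $C_\infty\to C_\infty\otimes_A\tA\leftarrow\tA$ are isomorphisms. All three objects are coconnective, so we may forget the action of $\chL$.

The right arrow is an isomorphism because $\Kos$ is acyclic on $\{\sigma\ne0\}$. For the left arrow, note that $\Kos$ is dual to a Koszul dg algebra, so the map $\Kos\otimes_A\Kos\to\Kos$ has a section. Hence $u\otimes\id_{\Kos}$ is null, and $C_\infty\otimes_A\Kos=0$. This means that $C_\infty$ has no local cohomology along $\{\sigma=0\}$, which proves the claim. So $\tA\simeq C_\infty$, compatibly with the maps from $A$.

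\step3 We prove (a). The cone of $A\to C_\infty$ is a colimit of extensions of shifts of the complexes $C^{\otimes m}\otimes_A\Kos$. Each of these is a finite complex of free modules $R^r\otimes A$. Its value $R^\bullet$ at $1$ is acyclic, because $\sigma(1)$ is part of a basis of $E$.

The sheaf $\sK(C^{\otimes m}\otimes_A\Kos)$ is constructible. Its constant term has a finite filtration with graded pieces $\Sat'_M(R^r)[-r]$. By \eqref{e:fiber}, the connecting maps are the differentials of $R^\bullet$. On each component of $\Gr_M$, the functor $\Sat'_M$ is exact with values in one shift of the perverse heart. So the spectral sequence for perverse cohomology has a single row, and that row is exact. The constant term therefore vanishes, which gives (a).

\step4 We prove (b). The terms of $C^{\otimes m}$ are sums of modules $(\e^{-r\lambda}\boxtimes V)\otimes A$ with $r\ge m$. Up to a shift, $\sK$ takes such a module to the translate of $\Sat_G(V)$ by $t^{-r\lambda}$. This translate is equivariant for the pro-unipotent group
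\[
N_m=t^{-m\lambda}(\fL^+N_P)t^{m\lambda}.
\]
Equivariance for $N_m$ is a property stable under extensions and colimits. Hence $\sK(C^{\otimes m'})$ is $N_m$-equivariant for all $m'\ge m$, and so is $\sK(C_\infty)$. The groups $N_m$ exhaust $\fL N_P$, which gives (b).
\end{proof}

\begin{cor}\label{c:SI}
If $\cM$ is an $\tA_{X^I}$-module, then $\sK(\cM)\in\SI_I$. In particular, $\sIC\in\SI_I$.
\end{cor}

\begin{proof}
The module $\cM$ is a colimit of modules $R\otimes\tA_{X^I}$, and $\sK$ takes these to $R\star\bj$.
\end{proof}

\section{Jacquet functors under the Casselman-Shalika equivalence}\label{S:CS}

\subsection{The Casselman-Shalika formula}
We first put the theorem of \cite{BGMRR} in the form that we need.

\begin{prop}\label{p:formula}
Let $\lambda\in\Lambda^J$ be dominant. Over $\oX^J$, the sheaf $\coeff_\mu(\nabla(\lambda)\star\psi_G)$ vanishes for $\mu\ne\lambda$ and is invertible for $\mu=\lambda$.
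\end{prop}

\begin{proof}
By (W3) and (S3), the $\lambda$-th coefficient is locally the restriction of $\Sat_G(\nabla(\lambda))$ to the section $t^\lambda$. This is a shift of $\omega$.

By (W3), all the coefficients are constructible and commute with extension of scalars. To prove the vanishing, we may therefore work at a closed point and assume that $\e$ is a field. Replacing $G$ by $G^J$, we work at one point of $X$. Each component of $\Gr_G$ is universally homeomorphic to a component of $\Gr_{G_{\mathrm{ad}}}$, compatibly with the data in (W3). So we may also assume that $G$ is adjoint.

Let $N'=t^{\rho^\vee}(\fL^+N^-)t^{-\rho^\vee}$. Let $\psi'_\lambda$ be the $*$-extension of the rank one $(N',\chi)$-equivariant sheaf on the orbit $N't^{-\lambda}$. Up to a shift, it is the translate by $t^{\rho^\vee}$ of the costandard Iwahori-Whittaker sheaf on the orbit of $t^{-\lambda-\rho^\vee}$.

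By \cite[Theorem 3.9 and its proof]{BGMRR}, convolution with the minimal Iwahori-Whittaker sheaf, which is clean, is an equivalence from spherical to Iwahori-Whittaker perverse sheaves that matches costandard objects. For D-modules, see \cite[\S2]{ABBGM}. In our notation, this says that $\nabla(\lambda)\star\psi'_0\simeq\psi'_\lambda$ up to a shift.

For an $(N',\chi)$-equivariant sheaf $\cF$, let $\on{Av}(\cF)$ be the $*$-pushforward of $\chi^!\exp\,\widetilde\boxtimes\,\cF$ along the action map $\fL N^-\times^{N'}\Gr_G\to\Gr_G$. By base change, $\on{Av}$ commutes with the spherical action. The stabilizer of $t^{-\lambda}$ in $\fL N^-$ lies in $N'$, so
\[
\fL N^-\times^{N'}N't^{-\lambda}\simeq S^{-,-\lambda}.
\]
Thus $\on{Av}(\psi'_0)=\psi_G$, and $\on{Av}(\psi'_\lambda)$ is a $*$-extension from $S^{-,-\lambda}$. The same is then true of $\nabla(\lambda)\star\psi_G$, so its restrictions to the other orbits vanish.
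\end{proof}

\subsection{The equivalence over the Ran space}

\begin{thm}\label{t:CS}
The functor $\Rep(\chG)_{X^I}\to\Whit_{G,I}$ given by $V\mapsto V\star\psi_G$ is an equivalence.
\end{thm}

\begin{proof}
\step1 The boundary of $\Gr_{N^-,I}$ in $\Gr_{G,I}$ meets only orbits $S^{-,\nu}$ with $\nu\in\Lambda^J$ a non-zero sum of positive coroots of $G^J$. For these, $-\nu$ is not dominant. By (W1), the Whittaker category of the closure of $\Gr_{N^-,I}$ is therefore $\Shv(X^I)$. Hence the functor $\cF\mapsto\cF\otimes\psi_G$ from $\Shv(X^I)$ has a continuous $\Shv(X^I)$-linear right adjoint, namely restriction to this closure. It equals $\coeff_0$ on each stratum, and we keep this notation.

\step2 We prove full faithfulness. By \S\ref{s:strata} and (R1), the source is generated by the objects $V\otimes\cF$ with $V\in\rep(\chG^I)$ and $\cF\in\Shv(X^I)$. Each such $V$ is dualizable, and our functor is a module functor. So it suffices to treat maps out of $\e\otimes\cF$. By Step 1, we must show that the natural map
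\[
\RG(\chG,V')\to\coeff_0(V'\star\psi_G),\qquad V'\in\Rep(\chG)_{X^I},
\]
is an isomorphism. Both sides are continuous and $\Shv(X^I)$-linear. So we may restrict to $\oX^J$ and take $V'=\nabla(\lambda)$. For $\lambda=0$, the map is the identity of $\omega$. For $\lambda\ne0$, both sides vanish, by (R1) and Proposition \ref{p:formula}.

\step3 The essential image is a full $\Shv(X^I)$-submodule closed under colimits. So we may prove essential surjectivity over $\oX^J$.

Suppose that the only non-zero coefficient of $W$ is the $\lambda$-th. Then $W$ is a $*$-extension from $S^{-,-\lambda}$. By (W1) and Proposition \ref{p:formula}, it has the form $\cF\otimes(\nabla(\lambda)\star\psi_G)$.

Next suppose that $W$ has finitely many non-zero coefficients, and let $\lambda$ be a minimal index among them. The closure of $S^{-,-\lambda}$ is the union of the $S^{-,-\mu}$ with $\mu\le\lambda$. So the restriction of $W$ to this closure has only one non-zero coefficient. The cone of its map to $W$ has fewer non-zero coefficients than $W$. By induction, $W$ lies in the image.

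Finally, every $W$ is the colimit of its restrictions to finite unions of orbit closures. Each of these restrictions has finitely many non-zero coefficients, since only finitely many dominant coweights lie below a given coweight.
\end{proof}

The theorem also applies to $M$, because the shift in $\Sat'_M$ is an autoequivalence. This defines $\CS_G$ and $\CS_M$.

\subsection{Computing the Jacquet functors}

\subsubsection{}
For an $A_{X^I}$-module $\cM$, put $\Gamma(\cM)=\RG(\chG,\cM)\in\Rep(\chM)_{X^I}$. The functor $\Gamma$ is right adjoint to $U\mapsto U\otimes A_{X^I}$. It is continuous and $\Rep(\chM)_{X^I}$-linear, by \S\ref{s:adjoints}. Using (W2), \eqref{e:assoc} and the counit, we obtain
\[
\eta_\cM:\ \Gamma(\cM)\star\psi_M\simeq(\Gamma(\cM)\star\delta)\star\psi_G
=\sK(\Gamma(\cM)\otimes A_{X^I})\star\psi_G\longrightarrow\sK(\cM)\star\psi_G .
\]

\begin{prop}\label{p:eta}
The map $\eta_\cM$ is an isomorphism for every $\cM$.
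\end{prop}

\begin{proof}
\step1 The map $\eta$ is a transformation of continuous $\Rep(\chM)_{X^I}$-linear functors. So we may restrict to $\oX^J$. There the category of modules is generated, under colimits and the action of $\Rep(\chM^J)\otimes\Shv(\oX^J)$, by the modules
\[
\cM=\nabla(\lambda)\otimes A^J,\qquad\lambda\in\Lambda^J\text{ dominant}.
\]
For this $\cM$, Lemma \ref{l:A}(2) gives $\Gamma(\cM)=\nabla_M(\lambda)$. It also shows that the value of the counit at $1$ is the inclusion $\nabla_M(\lambda)\to\nabla(\lambda)$. Applying $\sK$ to the counit gives a map
\[
\kappa:\nabla_M(\lambda)\star\delta\to\delta\star\nabla(\lambda),
\]
and $c(\kappa)$ is that inclusion, by \eqref{e:fiber}. We must show that
\[
\eta_\cM=\kappa\star\psi_G:\ \nabla_M(\lambda)\star\psi_M\longrightarrow i^!(\nabla(\lambda)\star\psi_G)
\]
is an isomorphism on all coefficients.

\step2 Let $\mu\ne\lambda$. The $\mu$-th coefficient of the source vanishes by Proposition \ref{p:formula} for $M$. That of the target vanishes by (W2) and Proposition \ref{p:formula} for $G$.

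The $\lambda$-th coefficients are constructible, so we compare them at a closed point. The source and target of $\kappa$ are supported on $\overline{\Gr}{}^\lambda_G$. This meets $S^{-,\lambda}$ only in $t^\lambda$, where $\chi_\lambda$ vanishes. So the exponential factor in (W3) may be dropped, and $\coeff_\lambda(\eta_\cM)$ is the map induced by $\kappa$ on the cohomology of the restrictions to $S^{-,\lambda}$. By (S2) and the transitivity of $\CT$, this is a shift of the map induced by $c(\kappa)$ on $\lambda$-weight spaces. That map is an isomorphism by (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:universal}]
Part (2) is Proposition \ref{p:j}. For part (1), let $V\in\Rep(\chG)_{X^I}$. By \eqref{e:assoc}, the linearity of $\sK$ and Proposition \ref{p:eta},
\[
\Jac_{\sK(\cM)}(V\star\psi_G)\simeq(\sK(\cM)\star V)\star\psi_G\simeq\sK(\cM\otimes V)\star\psi_G\simeq\RG(\chG,\cM\otimes V)\star\psi_M .
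\]
These isomorphisms are natural in $\cM$ and $V$, linear over $\Shv(X^I)$, and compatible with restriction to diagonals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The equivalences are given by Theorem \ref{t:CS}. For $F\in\Rep(\chP)_{X^I}$, the object $\iota_*F$ is a module over $\tA_{X^I}=\iota_*\e$. The projection formula gives
\[
\RG(\chG,\iota_*F\otimes V)\simeq\RG(\chG,\iota_*(F\otimes V|_{\chP}))\simeq\RG(\chN,F\otimes V),
\]
since the composite $\chP\to\chL\to\chM$ is the Levi quotient. Take $F=\e$. By Theorem \ref{t:universal}, we obtain the first diagram.

In the same way, the composite $\chM\to\chL\to\chM$ is the identity, so
\[
\RG(\chG,\cO(\chG)_{X^I}\otimes V)\simeq\RG(\chG,\iota_{M,*}(V|_{\chM}))\simeq V|_{\chM}.
\]
This gives the second diagram.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
If $\on{char}\e=0$ or $P=G$, then rational cohomology and Lie algebra cohomology agree. Suppose that $\on{char}\e=\ell>0$ and $P\ne G$. Let $\alpha$ be a simple root of $\chG$ occurring in $\chN$. Its root coordinate is a homomorphism $\chN\to\mathbb G_a$. The Frobenius powers of this homomorphism are non-zero classes in $H^1(\chN,\e)=\Hom(\chN,\mathbb G_a)$, of weights $-\ell^r\alpha$ for $r\ge0$. So the fiber of $\CS_M(\Jac_!(\psi_G))$ at a point has infinite-dimensional cohomology. The complex $C^\bullet(\check{\mathfrak n}_P,\e)$ is finite-dimensional.
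\end{proof}

\appendix
\section{The Kirillov model}\label{S:Kir}

We now allow every setting of \S\ref{s:framework}. The substitute for the exponential sheaf is the Kirillov model of Gaitsgory and Lysenko \cite{GL}; see also \cite{CHS2,Sa}. After Proposition \ref{p:formula}, our proofs used only that proposition, the formula \eqref{e:assoc}, and (W1)--(W3). From (W3) they used no property of $\exp$ except its fiber at $0$. We check these statements in the Kirillov model.

\subsection{Definitions}

\subsubsection{}
Let $\Gm$ act on $G$ through the cocharacter $-\rho^\vee$ of $T_{\mathrm{ad}}$. This action preserves $M$, $P$ and $N^-$, fixes the sections $t^\mu$, and scales $\chi$ with weight one. So $\fL N^-\rtimes\Gm$ acts on $\bA^1$, with $\fL N^-$ translating through $\chi$.

For an invariant locally closed $Y\subseteq\Gr_{G,I}$, define its Whittaker category to consist of the $\fL N^-\rtimes\Gm$-equivariant sheaves on $Y\times\bA^1$ whose $*$-pushforward to $Y$ vanishes. These categories are preserved by restriction and by $*$-extension. For $M$ we make the same definition, with the same $\Gm$.

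\subsubsection{}
We also impose $\Gm$-equivariance in the definitions of $\Sph$, $\cK$ and $\SI$. The Satake sheaves are equivariant for the adjoint group. Since $\Gm$ is connected, they and the maps between them lift uniquely. So (S1)--(S3) still hold, and Section \ref{S:kernels} applies without change. By the uniqueness in Proposition \ref{p:DrPl}, it produces equivariant lifts of the same kernels.

Kernels act on the first factor of $\Gr_G\times\bA^1$. By base change, they preserve the vanishing condition and satisfy \eqref{e:assoc}.

\subsection{The three properties}
Let $j:\Gm\to\bA^1$ be the inclusion. For a scheme $S$ with trivial action, the $*$-pushforward to $S$ of a $\Gm$-equivariant sheaf on $S\times\bA^1$ is its $*$-restriction to $S\times\{0\}$, by the contraction principle. So the equivariant sheaves with vanishing pushforward are the sheaves $\cF\boxtimes j_!\omega$. Restriction to $1\in\bA^1$ identifies their category with $\Shv(S)$.

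Define $\coeff_\mu$ as restriction to $(t^{-\mu},1)$. Define $\psi_G$ as the $*$-extension of the pullback of $j_!\omega$ along
\[
\Gr_{N^-,I}\times\bA^1\to\bA^1,\qquad(n,a)\mapsto a-\chi(n).
\]
The previous paragraph gives (W1) for dominant $\mu$ and for $\Gr_{N^-,I}$. If $\mu$ is not dominant, the stabilizer of $t^{-\mu}$ acts transitively on $\bA^1$. Equivariant sheaves are then constant along $\bA^1$, and the vanishing condition forces them to be zero.

Properties (W2) and (W3) follow by base change. In (W3), the sheaf $\exp$ is replaced by the $!$-extension $\mathcal L$ of $\omega$ from $\bA^1\setminus\{1\}$. Its fiber at $0$ is $\e$, as required.

\subsection{The Casselman-Shalika formula}
In Proposition \ref{p:formula}, the case $\mu=\lambda$ and the reduction to one point are unchanged. Let $\mu\ne\lambda$, and consider the constructible $\Gm$-equivariant sheaf
\[
\cF=\chi_{\mu,*}\big(\Sat_G(\nabla(\lambda))|_{S^{-,\mu}}\big)
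\]
on $\bA^1$. The coefficient in question is the cohomology of $\cF\otimes\mathcal L$. The cohomology of $\mathcal L$ vanishes, so it suffices to show that $\cF$ is constant.

Let $a:\bA^1\to\mathrm{pt}$ be the projection. By the contraction principle, the cone of $a^*a_*\cF\to\cF$ is $j_!Z$ for a perfect complex $Z$ of $\e$-modules. We must show that $Z=0$. The formation of $Z$ commutes with extension of scalars and with the comparison between classical and \'etale sheaves. A perfect complex over $\mathbb Z$ or $\mathbb Z_\ell$ vanishes if its reductions modulo primes do. So it suffices to treat \'etale sheaves with $\e$ a finite field. The setting (dR) has an exponential sheaf and is already covered.

Suppose that $\on{char}k=p>0$, and enlarge $\e$ so that $\exp$ exists. The cohomology of $\exp$ on $\bA^1$ vanishes, and that of $j_!j^*\exp$ has rank one. So the cohomology of $\cF\otimes\exp$ is a shift of $Z$. It vanishes by (W3) and Proposition \ref{p:formula} in the exponential model.

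Suppose that $\on{char}k=0$. By invariance under extension of algebraically closed fields, we may take $k=\overline{\mathbb Q}$. The Schubert variety, its orbits, its intersection with $S^{-,\mu}$ and the function $\chi_\mu$ are defined over $\mathbb Z$. The complex $Z$ is obtained from a constant sheaf by finitely many pullbacks, pushforwards, cones and perverse truncations. These operations commute with specialization to almost all primes \cite[\S6.1]{BBD}. Hence $Z=0$ by the previous case.

This completes the proofs of Theorems \ref{t:main} and \ref{t:universal} and of Corollary \ref{c:sharp} in all settings.

\begin{thebibliography}{BGMRR}

\bibitem[AB]{AB} S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[ABBGM]{ABBGM} S.~Arkhipov, R.~Bezrukavnikov, A.~Braverman, D.~Gaitsgory and I.~Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups 10 (2005).

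\bibitem[ADR]{ADR} P.~Achar, G.~Dhillon and S.~Riche, \emph{Semiinfinite sheaves on affine flag varieties}, arXiv:2503.18412.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BGMRR]{BGMRR} R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche and L.~Rider, \emph{An Iwahori-Whittaker model for the Satake category}, J. \'Ec. polytech. Math. 6 (2019), arXiv:1806.06527.

\bibitem[BR]{BR} P.~Baumann and S.~Riche, \emph{Notes on the geometric Satake equivalence}, arXiv:1703.07288.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[CHS1]{CHS1} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{The geometric Satake equivalence for integral motives}, arXiv:2211.04832.

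\bibitem[CHS2]{CHS2} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{Exponential motives on the affine Grassmannian}, arXiv:2603.23435.

\bibitem[CR]{CR} J.~Campbell and S.~Raskin, \emph{Langlands duality on the Beilinson-Drinfeld Grassmannian}, arXiv:2310.19734.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014).

\bibitem[DL]{DL} G.~Dhillon and S.~Lysenko, \emph{Semi-infinite parabolic IC-sheaf II: the Ran space version}, arXiv:2508.01527.

\bibitem[Do]{Do} S.~Donkin, \emph{Invariants of unipotent radicals}, Math. Z. 198 (1988).

\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).

\bibitem[FH]{FH} J.~F\ae rgeman and A.~Hayash, \emph{Parabolic geometric Eisenstein series and constant term functors}, arXiv:2507.13930.

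\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{The semi-infinite intersection cohomology sheaf}, Adv. Math. 327 (2018).

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{The semi-infinite intersection cohomology sheaf II: the Ran space version}, arXiv:1708.07205.

\bibitem[GHN]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem[GL]{GL} D.~Gaitsgory and S.~Lysenko, \emph{Metaplectic Whittaker category and quantum groups: the ``small'' FLE}, arXiv:1903.02279.

\bibitem[GR]{GR} V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, arXiv:1306.6754.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma]{Ma} M.~Macerato, \emph{Levi-equivariant restriction of spherical perverse sheaves}, arXiv:2309.07279.

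\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[Ra]{Ra} S.~Raskin, \emph{Chiral principal series categories I: finite dimensional calculations}, Adv. Math. 388 (2021).

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem[RS]{RS} S.~Riche and Q.~Situ, \emph{Parabolic semiinfinite sheaves on affine flag varieties}, arXiv:2611.14378.

\bibitem[Sa]{Sa} C.~Sandvik, \emph{A Betti geometric Casselman-Shalika equivalence}, arXiv:2604.01423.

\bibitem[Ta]{Ta} J.~Taylor, \emph{The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.

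\end{thebibliography}

\end{document}
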